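# Truncation preservers on arbitrary C\*-algebras and JB\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** An element $a$ of a JB\*-triple is a *truncation* of $b$ if $\{a,b,a\}=\{a,a,a\}$. Let $E$ be a JB\*-triple with no nonzero commutative closed ideal. We prove that every surjection from $E$ onto a JB\*-triple that preserves truncations in both directions is an isometric real-linear triple isomorphism followed by a positive invertible central multiplier. No additivity or continuity is assumed, and $E$ need not contain any nonzero tripotent. The hypothesis on $E$ is also necessary. As a consequence we solve, for all JB\*-triples, the problem of Garcés, Li, Peralta and Su on maps preserving truncations of triple products.

## 1. Introduction

Write $a\preceq b$ if $\{a,b,a\}=\{a,a,a\}$. In a C\*-algebra this says $ab^*a=aa^*a$, that is, $a$ is the compression of $b$ by the left and right supports of $a$. A map $\Delta:E\to F$ between JB\*-triples *preserves truncations* if
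$$a\preceq b\iff \Delta a\preceq\Delta b .$$
It *preserves truncations of triple products* if
$$a\preceq\{b,c,b\}\iff \Delta a\preceq\{\Delta b,\Delta c,\Delta b\}.$$

**Previous results.** Truncation preservers of $B(H)$ were described by Yao and Ji [YJ] in the additive case, and by Mao and Ji [MJ] for arbitrary bijections. Li, Liu and Peralta [LLP] treated additive surjections between atomic JBW\*-triples, that is, $\ell_\infty$-sums of Cartan factors. The strongest result I know is due to Escolano, Li, Liu and Peralta [ELLP]. They removed the additivity assumption for atomic JBW\*-triples without one-dimensional summands.

Garcés, Li, Peralta and Su [GLPS, Problem 3.2] asked whether a bijection between general JB\*-triples that preserves truncations of triple products must be a triple isomorphism. They proved this, with real linearity, for atomic JBW\*-triples without one-dimensional summands, assuming continuity on the summands of rank one. Earlier, Friedman and Hakeda [FH] proved that bijections preserving $\{b,c,b\}$ between JBW\*-triples without commutative summands are additive.

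All these results concern spaces with many tripotents. We remove both atomicity and the existence of a predual.

A *central multiplier* of $F$ is an operator $M:F\to F$ that acts in each Cartan factor representation $\pi$ as a scalar $\kappa(\pi)$, with $\kappa$ bounded. These operators form the centroid of $F$ [DT]. For a C\*-algebra they form the centre of the multiplier algebra. We call $M$ *positive invertible* if $\kappa\ge\delta$ for some $\delta>0$.

**Theorem A.** *Let $E,F$ be JB\*-triples, and suppose that $E$ has no nonzero commutative closed ideal. A surjection $\Delta:E\to F$ preserves truncations if and only if $\Delta=MT$, where $T:E\to F$ is an isometric real-linear triple isomorphism and $M$ is a positive invertible central multiplier of $F$. The map $T$ is the direct sum of a linear and a conjugate-linear isomorphism.*

**Theorem B.** *With $E,F$ as in Theorem A, the following are equivalent for a bijection $\Delta:E\to F$.*

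1. *$\Delta$ preserves truncations of triple products.*
2. *$\Delta\{b,c,b\}=\{\Delta b,\Delta c,\Delta b\}$ for all $b,c$.*
3. *$\Delta$ is an isometric real-linear triple isomorphism.*

**Theorem C.** *If $E$ has a nonzero commutative closed ideal, then some non-additive bijection of $E$ preserves $\{b,c,b\}$. It therefore preserves truncations and truncations of triple products.*

Theorem A covers every von Neumann algebra and JBW\*-triple without a commutative summand, including all factors of types II and III. It also covers every simple C\*-algebra other than $\mathbb C$, even a projectionless one. For C\*-algebras, the Kadison–Paterson–Sinclair theorem [PS] turns the conclusion into
$$\Delta(x)=z\,u\,J(x).$$
Here $J$ is a real-linear Jordan \*-isomorphism, $u$ is a unitary multiplier, and $z$ is a positive invertible central multiplier.

**Method.** Without tripotents, it is not obvious that $b$ has any truncations besides $0$ and $b$. Section 3 constructs them, by solving $\{u,b,u\}=0$ exactly and then deforming $u$. Section 4 shows that $\Delta$ is local over the spectrum. The sets $\{b:a\preceq b\}$ are affine subspaces, and Section 5 derives additivity from this, in the spirit of the fundamental theorem of affine geometry. Section 6 proves continuity and finds the form of $\Delta$. The idea of detecting linear dependence through common truncations comes from [MJ].

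## 2. Preliminaries

### 2.1. Identities

Put $L(x,y)z=\{x,y,z\}$, $Q(x)y=\{x,y,x\}$, $x^{[3]}=Q(x)x$ and $B(x,y)=1-2L(x,y)+Q(x)Q(y)$. We use Peirce arithmetic freely. We also use that $x\perp y$ if and only if $\{x,x,y\}=0$ [BFGMP, Lemma 1]. The standard identity (see [L])
$$Q(Sy)=SQ(y)S^\sharp \tag{1}$$
holds when $(S,S^\sharp)$ is $(Q(x),Q(x))$, $(B(x,z),B(z,x))$ or $(e^{L(x,z)},e^{L(z,x)})$.

Let $r(x)\in E^{**}$ be the range tripotent of $x\in E$. Put
$$I(x)=\overline{Q(x)E}=E\cap E_2^{**}(r(x)),\qquad K(x)=\ker Q(x)=E\cap\ker P_2(r(x)).$$
See [BCZ] and [GLPS, Lemma 2.2] for these equalities. The inner ideal $I(x)$ is a JB\*-algebra with bidual $E_2^{**}(r(x))$, and $\{I(x),K(x),I(x)\}=0$. Also,
$$a\preceq b\iff b\in a+K(a)\iff P_2(r(a))b=a .$$

The relation $\preceq$ is antisymmetric [ELLP, Theorem 2.5]. Here is a short proof. If $s+d\preceq s-d\preceq s+d$, then $Q(s\pm d)d=0$. Subtracting gives $s\perp d$, and then $d^{[3]}=0$. In particular, truncation preservers are injective.

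For a real continuous function $g$ on $[0,\infty)$ with $g(0)=0$, we write $g(x)$ for the triple functional calculus. We write $x_\varepsilon$ when $g(t)=(t-\varepsilon)_+$. Peirce arithmetic for $r(x_\varepsilon)$ gives
$$y-Q(g(x))Q(h(x))y\in K(x_\varepsilon)\quad\text{if } gh=1\text{ on }[\varepsilon,\infty). \tag{2}$$

### 2.2. Cartan factors

An element $m$ of a Cartan factor $C$ has *rank one* if it is a nonzero multiple of a minimal tripotent. This is equivalent to $\dim Q(m)C=1$. So the operators $S$ in (1) preserve the set of elements of rank at most one. The rank-one elements span the socle $\operatorname{soc}C$, which is weak\*-dense. We use two groups of standard facts.

**(C1)** For a minimal tripotent $e$, write $P_2(e)z=\varphi_e(z)e$. The functionals $\varphi_e$ norm $C$. The formula $\langle z,e\rangle=\varphi_e(z)$ extends to a sesquilinear pairing of $C$ with $\operatorname{soc}C$. On the socle it is an inner product, for which Peirce decompositions are orthogonal. (See [FR1]; for the matrix factors it is the normalized trace pairing.) We put $\langle m,z\rangle=\overline{\langle z,m\rangle}$. Then $Q(m)z=\langle m,z\rangle m$ whenever $m$ has rank one.

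**(C2)** A Cartan factor of rank one is a Hilbert space. In a factor of rank at least two, any two rank-one elements lie in $C_2(v)$ for some rank-two tripotent $v$. For each rank-two tripotent $v$, the space $V=C_2(v)$ is a spin factor of dimension at least $3$ ([FP, Lemma 3.10], [KP, Lemma 3.6]). We write $z_V=P_2(v)z$.

The rank-one elements of $V$ are the nonzero isotropic vectors of a nondegenerate quadratic form. The other nonzero elements $z\in V$ have rank two. For these, $Q(z)$ is bijective on $V$, and the hyperplane $\{m\in V:\langle m,z\rangle=0\}$ is nondegenerate, hence spanned by rank-one elements.

If $e_1\perp e_2$ are minimal tripotents, there is $w\in C_1(e_1)\cap C_1(e_2)$ with $Q(w)e_1=e_2$. Finally, for any minimal tripotent $e$ and $w\in C_1(e)$,
$$\exp(2sL(w,e))\,e=e+sw+s^2Q(w)e. \tag{3}$$

By (C2), any two rank-one elements lie on a line or a conic consisting of elements of rank at most one. Thus they are joined by a polynomial curve of such elements. A product of nonzero polynomials is nonzero, so induction gives the following.

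**Lemma 2.1.** *Finitely many nonzero linear or conjugate-linear maps on $\operatorname{soc}C$ are simultaneously nonzero at some rank-one element. Finitely many nonzero bilinear forms are simultaneously nonzero at some pair of rank-one elements.*

**Lemma 2.2.** *Let $z\in C$ have rank at least two, let $y\notin\mathbb Cz$, and let $d\neq0$. There is $V=C_2(v)$, with $v$ of rank two, such that $z_V$ has rank two, $y_V\notin\mathbb Cz_V$ and $d_V\ne0$. Some rank-one $m\in V$ satisfies $\langle z,m\rangle=0\neq\langle y,m\rangle$.*

*Proof.* The bilinear form
$$\Theta_z(m,m')=\langle m,Q(z)m'\rangle-\langle m,z\rangle\langle m',z\rangle$$
vanishes identically exactly when $Q(z)m'=\langle z,m'\rangle z$ for all $m'$, that is, when $z$ has rank at most one. Choose rank-one $m,m'$ at which the three forms
$$\Theta_z(m,m'),\qquad \langle m,z\rangle\langle m',y\rangle-\langle m',z\rangle\langle m,y\rangle,\qquad \langle m,d\rangle\langle m',d\rangle$$
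are nonzero. Choose $V\ni m,m'$ by (C2). The three values do not change when $z,y,d$ are replaced by $z_V,y_V,d_V$. This proves the first assertion, and the second follows from (C2). ∎

### 2.3. The spectrum

Let $\widehat E$ be the set of canonical homomorphisms $\pi:E\to C_\pi$, where $C_\pi$ runs over the Cartan factor summands of $E^{**}$. We have $\|x\|=\sup_\pi\|\pi x\|$ [FR2], so the relation $\preceq$ can be checked at each $\pi$. The image under $\pi$ of a closed ideal is either zero or weak\*-dense. If $\pi x\ne0$, then $\pi$ restricts to a point of $\widehat{I(x)}$, with factor $(C_\pi)_2(r(\pi x))$ [BCZ].

Give $\widehat E$ the hull-kernel topology. The sets $\operatorname{coz}x=\{\pi:\pi x\ne0\}$ form a base. A *region* is a nonempty open set. A property holds *on* $O$ if it holds at every point of $O$; thus "$x\neq0$ on $O$" means $O\subseteq\operatorname{coz}x$. For open $O$, the set
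$$E(O)=\{x:\operatorname{coz}x\subseteq O\}$$
is a closed ideal, with weak\*-dense image at each $\pi\in O$.

Since $\{\pi:\|\pi x\|>\varepsilon\}=\operatorname{coz}x_\varepsilon$, the function $\pi\mapsto\|\pi x\|$ is lower semicontinuous. By compactness of the unit sphere of $\mathbb C^2$, linear independence of $\pi x,\pi y$ is then an open condition on $\pi$. The same holds for $x,y\in E\oplus E$. Hence the conditions "$\pi x$ has rank at least two" and "$\dim C_\pi\geq2$" are open.

The only commutative Cartan factor is $\mathbb C$. Therefore *$E$ has no nonzero commutative closed ideal if and only if $\{\pi:\dim C_\pi\ge2\}$ is dense.*

Part (a) of the next lemma is Kadison transitivity for JB\*-triples [BFMP].

**Lemma 2.3.** *Let $O$ be open, $\pi\in O$ and $C=C_\pi$. Let $v\in C$ be a tripotent of finite rank. Each of the following problems has a solution $x\in E(O)$.*

*(a) Given $s\in C_2(v)+C_1(v)$, require $\pi x\in s+C_0(v)$.*

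*(b) Given $s\in\operatorname{soc}C$ and a finite set $S\subset\operatorname{soc}C$, require $\pi x-s\perp S$.*

*(c) Given $b\in E$, require $\pi x\in v+C_0(v)$ and $\pi Q(x)b\in Q(v)\pi b+C_0(v)$.*

*Proof.* (a) The map $(P_2(v)+P_1(v))\pi$ is a weak\*-continuous projection of $E(O)^{**}$ onto a reflexive space. By the theorems of Goldstine and Mazur, the norm closure of the image of the unit ball of $E(O)$ contains a ball. Hence the restriction to $E(O)$ is onto.

(b) If $C$ has finite rank, apply (a) to a complete tripotent. Otherwise $C$ is a matrix factor of infinite rank. Then $S\cup\{s\}$ lies in the Peirce 2-space of a finite-rank tripotent, to which we apply (a).

(c) Apply (b) with $s=v$ and $S=\{v,P_1(v)\pi b\}$. With $x_0=\pi x-v$, the cross term $\{v,\pi b,x_0\}$ vanishes. ∎

We will also use the following consequence of Peirce arithmetic. For $m$ of rank one,
$$\pi u-m\perp m\ \text{ and }\ \langle \pi y,m\rangle\ne0\quad\Longrightarrow\quad \pi Q(u)y\ne0. \tag{4}$$

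Call $u\in E$ *abelian* if every $\pi u$ has rank at most one. Let $\widehat E_a$ be the union of the cozero sets of the abelian elements, and let $\widehat E_c$ be the interior of its complement. Every region meets $\widehat E_a$ or $\widehat E_c$.

**Lemma 2.4.** *(a) Let $u$ be abelian. Put $X=\operatorname{coz}u$ and $\hat u(\pi)=\pi u/\|\pi u\|$ for $\pi\in X$. Then $X$ is locally compact Hausdorff and $I(u)=\{k\hat u:k\in C_0(X)\}$. In particular, $\|\pi u\|$ and $\langle\pi u,\pi b\rangle$ are continuous on $X$ for each $b\in E$.*

*(b) If $\pi\in\widehat E_a$, every rank-one element of $C_\pi$ is the image of an abelian element.*

*(c) If $y\ne0$ on a region $O\subseteq\widehat E_c$, then $y$ has rank at least two somewhere in $O$.*

*Proof.* (a) The points of $X$ give a separating family of characters of $I(u)$. So $I(u)$ is a commutative C\*-algebra. Its characters correspond to the minimal projections of $E_2^{**}(r(u))$. These are minimal tripotents of $E^{**}$, so they are exactly the $\hat u(\pi)$.

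The Gelfand topology has the sets $\operatorname{coz}y$, $y\in I(u)$, as a base. It agrees with the topology of $X$, because for open $O\ni\pi$ some element of $Q(u)E(O)$ is nonzero at $\pi$. The last assertion follows since $u$ and $Q(u)b$ belong to $I(u)$.

(b) Suppose that $m_0=\pi u_0$ with $u_0$ abelian, and that $m$ has rank one with $\langle m,m_0\rangle\neq0$. Choose $x$ with $\pi x-m\perp m_0$. Then $Q(x)u_0$ is abelian and has image $\langle m,m_0\rangle m$. By Lemma 2.1, two such steps reach any rank-one element.

(c) Otherwise $Q(y)E(O)$ contains a nonzero abelian element. ∎

## 3. Constructing truncations

### 3.1. Exact solutions of $Q(u)b=0$

**Lemma 3.1.** *Let $b\in E$, $\pi\in\widehat E$ and $C=C_\pi$. Let $V=C_2(v)$ with $v$ of rank two, and suppose that $(\pi b)_V$ has rank two. Let $m\in V$ have rank one, with $\langle\pi b,m\rangle=0$. Then there are $u,w\in E$ with $\pi u\in m+C_0(v)$ and*
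$$Q(u)b=0,\qquad \{w,b,y\}=y\quad\text{for all }y\in I(u). \tag{5}$$

*Proof.* We first transform $b$ into a local unit. Take $x$ from Lemma 2.3(c) and put $d=Q(x)b$. Then $\pi d=d_2+d_0$, where $d_2\in V$ has rank two and $d_0\in C_0(v)$. Let $\varepsilon>0$ be smaller than both singular values of $d_2$. Choose $g$ with $g(t)=t^{-1/2}$ for $t\ge\varepsilon$, and set
$$\theta=Q(x)Q(g(d)),\qquad h=Q(g(d))d,\qquad J=I(d_\varepsilon).$$
The linear operator $\theta$, extended to $E^{**}$, maps $V$ bijectively onto itself and maps $C_0(v)$ into itself. By (1),
$$\{\theta y,b,\theta y'\}=\theta\{y,h,y'\}. \tag{6}$$
Since $h-r(d_\varepsilon)\perp r(d_\varepsilon)$, we have $\{y,h,y\}=y^2$ and $\{h,h,y\}=y$ for $y$ in the JBW\*-algebra $J^{**}$. The tripotent $r(d_2)$ is a projection of $J^{**}$ with the same Peirce spaces as $v$.

Let $m'\in V$ satisfy $\theta m'=m$. By (6), $\theta(m'^2)=Q(m)\pi b=0$. Hence $m'^2=0$.

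We now lift $m'$ to a square-zero element of $J$, adapting the C\*-algebra argument of Akemann and Pedersen [AP]. Lemma 2.3(a), applied in $J$, gives $n_0\in J$ with $\pi n_0\in m'+C_0(v)$. Let $J_0$ be the JB\*-subalgebra generated by $n_0$. Then $\pi J_0\subseteq V+C_0(v)$, and $P_2(v)\pi$ is a Jordan \*-homomorphism on $J_0$. By the Shirshov–Cohn theorem [W], $J_0$ embeds in a C\*-algebra. There we put
$$k=n_0n_0^*-n_0^*n_0,\qquad n=k_+n_0k_- .$$
Clearly $n^2=0$.

The element $n$ is a limit of elements $q(k)n_0q(-k)$, where the polynomials $q$ approximate $t\mapsto t_+$. As polynomials in $n_0,n_0^*$, these expressions are invariant under reversal of words. By Cohn's theorem [HS, §2.3] they are Jordan polynomials. So $n\in J_0$, and $P_2(v)\pi n$ is given by the same formula in $m'$, computed in any C\*-algebra containing $V$. Since $m'^2=0$, this gives
$$P_2(v)\pi n=(m'm'^*)m'(m'^*m')=\|m'\|^4m',$$
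the last equality holding because $m'$ has rank one. Rescale $n$ so that $\pi n\in m'+C_0(v)$.

Put $u=\theta n$ and $w=\theta h$. Then $\pi u\in m+C_0(v)$. By (1), $I(u)\subseteq\overline{\theta J}$. So (5) follows from (6). ∎

**Lemma 3.2.** *(a) Let $z,b\in E$ be linearly independent on a region $O$. Suppose that $z$ has rank at least two somewhere in $O$, or that $b$ is abelian. Then there is $u\in E$ such that $Q(u)z=0$ and $Q(u)b$ is nonzero somewhere in $O$.*

*(b) Suppose that $C_\rho$ has rank one for all $\rho$ near $\pi$. If $z\in E$ and $m\in C_\pi$ satisfy $\pi z\ne0$ and $\langle\pi z,m\rangle=0$, then there is $u\in E$ with $\pi u=m$ and $Q(u)z=0$.*

*Proof.* (a) If $z$ has rank at least two somewhere in $O$, use Lemma 2.2, Lemma 3.1 and (4).

Otherwise $z$ has rank one on $O$ and $b$ is abelian. Shrink $O$ so that $\|\rho z\|$ is bounded away from zero there. Functional calculus gives $s\in E$ with $\rho s=r(\rho z)$ for $\rho\in O$. Take $0\neq y\in Q(b)E(O)$. At each point, $y$ is a scalar multiple of $b$.

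If $B(s,s)y\ne0$, let $u=B(s,s)y$. On $O$ we have $\rho u=P_0(\rho s)\rho y$, so $Q(u)z=0$.

If $B(s,s)y=0$, let $u=y-Q(s)^2y$. On $O$ we have $\rho u=P_1(\rho s)\rho y$, and $u\ne0$ by independence. Moreover,
$$Q(\rho u)\rho s=P_0(\rho s)Q(\rho y)\rho s\in\mathbb C\,P_0(\rho s)\rho y=0.$$
So again $Q(u)z=0$.

In both cases $u\in E(O)$ and $Q(u)y=u^{[3]}\ne0$. This proves (a).

(b) Choose a small neighbourhood $O$ of $\pi$ and an element $s$ as above. By Lemma 2.3(a) there is $y\in E(O)$ with $\pi y=m$. Put $u=y-Q(s)^2y$. ∎

### 3.2. Deforming solutions into truncations

**Lemma 3.3.** *Let $x,b,c\in E$, and suppose that $\pi Q(x)b$ has rank at least two. There are $a\in I(x)$ of arbitrarily small norm such that $a\preceq b$ and*
$$\pi Q(x)y\ne0\ \Longrightarrow\ \pi Q(a)y\ne0\qquad\text{for }y\in\{b,\,c,\,b-c\}.$$

*Proof.* Put $b'=Q(x)b$ and $c'=Q(x)c$. Call $\pi c'\notin\mathbb C\pi b'$ the *independent case*. Apply Lemmas 2.2 and 3.1 to $b'$ in the triple $I(x)$. We obtain $u',w'\in I(x)$ satisfying (5) for $b'$, with $\pi u'\ne0$. In the independent case we also arrange $\pi Q(u')c'\neq0$.

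By (1), $u=Q(x)u'$ and $w=Q(x)w'$ satisfy (5) for $b$. Since $Q(\pi x)$ is injective on $\pi I(x)$, we have $\pi u\ne0$, and $\pi Q(u)c\ne0$ in the independent case.

Replace $(u,w)$ by $(u_\varepsilon,\ w-Q(g(u))^2w)$, where $\varepsilon$ is small and $g=1$ on $[\varepsilon,\infty)$. The nonvanishing conditions persist. So does (5), because $\{I(u),b,I(u)\}=0$. By (2), we now also have $Q(u)w=0$.

Let $P=P_2(r(u))$, $N=L(w,u)$ and $N^\sharp=L(u,w)$. Since $Pw=0$, the operator $N$ lowers the Peirce degree for $r(u)$ by one, and $N^\sharp$ raises it by one. For real $t$, the restriction of $Pe^{tN^\sharp}e^{tN}$ to $I(u)$ is therefore
$$G_t=1+t^2N^\sharp N+\tfrac14t^4(N^\sharp)^2N^2 .$$
This operator maps $I(u)$ into $E\cap E_2^{**}(r(u))=I(u)$. It is invertible there for small $t$.

The Jordan identity and (5) give
$$u^{[3]}=L(w,b)u^{[3]}=2u^{[3]}-Q(u)\{b,w,u\}.$$
Hence $PN^\sharp b=u$. Since $Pb=0$, it follows that
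$$Pe^{tN^\sharp}b=tu+\tfrac12t^2(N^\sharp)^2b\in I(u).$$
The point is that this element belongs to $E$, and not only to $E^{**}$. We may therefore define
$$y_t=G_t^{-1}Pe^{tN^\sharp}b\in I(u),\qquad a_t=e^{tN}y_t\in I(x).$$
By (1),
$$Q(a_t)(b-a_t)=e^{tN}Q(y_t)\,Pe^{tN^\sharp}(b-e^{tN}y_t)=0 .$$
So $a_t\preceq b$, and $a_t=tu+O(t^2)$.

For small $t>0$ we get $\pi Q(a_t)b=\pi a_t^{[3]}\ne0$. In the independent case, the expansion $Q(a_t)y=t^2Q(u)y+O(t^3)$ handles $y=c$ and $y=b-c$. Otherwise $\pi Q(x)(c-\lambda b)=0$ for some scalar $\lambda$. Then $\pi Q(a_t)(c-\lambda b)=0$ as well, and the assertions for $c$ and $b-c$ follow from the one for $b$. ∎

For abelian $u$ and $\pi\in\operatorname{coz}u$, write $b_u(\pi)=P_2(\hat u(\pi))\pi b$.

**Lemma 3.4.** *Let $u$ be abelian, and let $Q(u)b\neq0$ on a region $O$.*

*(a) For each $\pi\in O$ there are $a,j\in I(u)$ with $a\preceq b+j$, such that $j=0$ and $a=b_u$ near $\pi$.*

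*(b) If $u,b$ are linearly independent on $O$, there is $a\in E(O)$ with $a\preceq b$, such that $a=b_u$ on some region contained in $O$.*

*Proof.* (a) Take $\chi,\chi'\in C_c(O)$ with $\chi=1$ near $\pi$ and $\chi'=1$ on $\operatorname{supp}\chi$. Put $a=\chi b_u$ and $j=(\chi-\chi')b_u$.

(b) For $w\in E$ and $t\in\mathbb C$, the element $u(t)=e^{tL(w,u)}u$ is abelian and has the same cozero set as $u$. Consider
$$p_\pi(t)=\langle\pi u(t),\pi b\rangle\qquad(\pi\in O).$$
This function is continuous in $\pi$, entire in $t$, and locally bounded in $t$ uniformly in $\pi$. So it is jointly continuous. Also $p_\pi(0)\ne0$.

We can choose $w$ so that some $p_\pi$ has a zero. Fix $\pi\in O$ and put $e=\hat u(\pi)$. If $P_1(e)\pi b\ne0$, let $w_1=P_1(e)\pi b$. Otherwise $P_0(e)\pi b\neq0$. In that case choose a minimal $e'\perp e$ with $\langle\pi b,e'\rangle\ne0$, and choose $w_1\in (C_\pi)_1(e)$ with $Q(w_1)e=e'$. In either case, take $w$ with $\pi w-w_1\perp e$. By (3), $p_\pi$ is a nonconstant polynomial.

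Among all zeros of all the $p_\pi$, $\pi\in O$, choose one of least multiplicity. By Rouché's theorem and minimality, it continues to a single zero $t(\pi)$, depending continuously on $\pi$ in a region $O_1\subseteq O$.

Choose real $\chi,\chi'\in C_c(O_1)$ with $\chi\ne0$ and $\chi'=1$ on $\operatorname{supp}\chi$. Choose a real $\chi''$, compactly supported in $\{\chi\ne0\}$ and equal to $1$ on a region $O'$. Set
$$k(\pi)=(\chi'(\pi)-\chi''(\pi))\,\overline{t(\pi)},\qquad x=e^{L(w,ku)}(\chi u).$$
Then $x$ is abelian and $\operatorname{coz}x=\{\chi\ne0\}$. Outside $\operatorname{supp}\chi''$ we have $\langle\pi x,\pi b\rangle=0$. Thus $b_x$ has compact support in $\operatorname{coz}x$, and by Lemma 2.4(a) it defines an element $a\in I(x)$. Pointwise, $a\preceq b$. On $O'$ we have $k=0$, so $a=b_u$ there. ∎

### 3.3. Two consequences

**Proposition 3.5.** *Suppose that $Q(u)(b-c)=0$, and that $Q(u)b$ and $Q(u)y$ are nonzero on a region $O$. There are $a,j\in E$ and a region $O'\subseteq O$ such that*
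$$a\preceq b+j,\qquad a\preceq c+j,\qquad j=0\ \text{ and }\ Q(a)y\ne0\ \text{ on }O'.$$
*Moreover, $a$ is abelian or $O'\subseteq\widehat E_c$.*

*Proof.* We find $a$ in $I(u)$. Then $a\preceq c+j$ follows from $a\preceq b+j$.

If $O$ meets $\widehat E_c$, use Lemma 2.4(c) and apply Lemma 3.3 to $(u,b,y)$. Take $j=0$.

Otherwise pick $\pi\in O\cap\widehat E_a$. By Lemma 2.1, choose a rank-one $m$ with $Q(\pi u)m\neq0$ that pairs nontrivially with $\pi Q(u)b$ and $\pi Q(u)y$. Lift $m$ to an abelian element $u_0$. Then $u'=Q(u)u_0\in I(u)$ is abelian. By (1), $Q(u')b$ and $Q(u')y$ are nonzero at $\pi$. Apply Lemma 3.4(a) to $u'$. ∎

**Proposition 3.6.** *Suppose that $E$ has no nonzero commutative closed ideal. Let $b\neq0$ and $b\ne c$ on a region $O$.*

*(a) There are $a\in E(O)$ and $\pi\in O$ such that $a\preceq b$, $\pi Q(a)(b-c)\ne0$ and $\pi a\ne\pi b$. In particular, $a\not\preceq c$.*

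*(b) If also $c\ne0$ on $O$, there are $a\preceq b$ and $a'\preceq c$ with no common upper bound for $\preceq$.*

*Proof.* Let $Y=\{b,b-c\}$ for (a), and $Y=\{b,c,b-c\}$ for (b). Shrink $O$ so that it lies in $\widehat E_c$ or in $\widehat E_a$, and so that all its factors have dimension at least two. Fix $\pi\in O$. Choose a rank-one $m\notin\mathbb C\pi b\cup\mathbb C\pi c$ that pairs nontrivially with $\pi y$ for all $y\in Y$.

Suppose $O\subseteq\widehat E_c$. By Lemma 2.3 and (4), there is $x\in E(O)$ such that all $Q(x)y$, $y\in Y$, are nonzero near $\pi$. Lemmas 2.4(c) and 3.3 give (a), with all $Q(a)y$, $y\in Y$, nonzero on a region in $O$. For (b), apply the same lemmas to $(a,c,b)$. This gives $a'\in I(a)$ with $a'\preceq c$ and $Q(a')(b-c)\ne0$. A common upper bound $d$ would satisfy $d-b\in K(a)\subseteq K(a')$ and $d-c\in K(a')$, which is impossible.

Suppose $O\subseteq\widehat E_a$. Lift $m$ to an abelian element $u$. Shrink $O$ so that the conditions imposed on $m$ hold for $u$ on $O$. Lemma 3.4(b) gives $a\preceq b$ with $a=b_u$ on a region $O'\subseteq O$, which proves (a). For (b), apply Lemma 3.4(b) to $c$ on $O'$, obtaining $a'\preceq c$. At some $\rho$, the elements $\rho a=b_u(\rho)$ and $\rho a'=c_u(\rho)$ are distinct nonzero multiples of $\rho u$. They have no common upper bound. ∎

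## 4. Locality

In Sections 4–6, $E$ has no nonzero commutative closed ideal, and $\Delta:E\to F$ is a surjective truncation preserver. It is bijective by antisymmetry. Also $\Delta0=0$, since $0$ is the only element that is a truncation of every element.

**Lemma 4.1.** *$F$ has no nonzero commutative closed ideal.*

*Proof.* Suppose that $\Delta b\ne0$ lies in such an ideal. At each point of $\widehat F$, a truncation of an element of that ideal equals either zero or that element. Hence $a'\preceq a\preceq b$ implies $a'\preceq b$.

On the other hand, Proposition 3.6(a) for the pair $(b,0)$ gives $a\preceq b$ with $\pi a\notin\{0,\pi b\}$ for some $\pi$. Applying it again to $(a,b)$ gives $a'\preceq a$ with $a'\not\preceq b$. ∎

The hypotheses are therefore symmetric in $\Delta$ and $\Delta^{-1}$.

**Proposition 4.2.** *For each region $O\subseteq\widehat F$ there is a region $O_1\subseteq\widehat E$ such that $\Delta E(O_1)=F(\operatorname{int}\overline O)$ and*
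$$\Delta x=\Delta y\text{ on }O\iff x=y\text{ on }O_1 .$$

*Proof.* We use two characterizations, valid in both $E$ and $F$. We state them for $E$.

First, $b=c$ on an open set $U$ if and only if $b$ and $c$ have the same truncations in $E(U)$. One direction is checked pointwise. The other is Proposition 3.6(a).

Second, call $b,c$ *disjoint* if their cozero sets are disjoint. This happens if and only if both of the following hold:

- $b$ and $c$ have no common nonzero truncation;
- whenever $a\preceq b$ and $a'\preceq c$, the elements $a,a'$ have a common upper bound.

Indeed, if $b,c$ are disjoint, then so are $a,a'$, and $a+a'$ is a common upper bound. Conversely, let $b,c\neq0$ on a region $U$. If they differ somewhere in $U$, the second condition fails by Proposition 3.6(b). If they agree on $U$, Proposition 3.6(a) for $(b,0)$ gives a common nonzero truncation in $E(U)$.

So $\Delta$ preserves disjointness in both directions. Now $F(\operatorname{int}\overline O)$ consists of the elements disjoint from all of $F(\widehat F\setminus\overline O)$. Its preimage consists of the elements disjoint from a certain subset of $E$, and so has the form $E(O_1)$.

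Equality on $O$ is equivalent to equality on $\operatorname{int}\overline O$, because zero sets are closed. The first characterization now finishes the proof. ∎

In particular, the values of $\Delta(\alpha x+\beta y)$ on $O$ depend only on $\alpha,\beta$ and the values of $\Delta x,\Delta y$ on $O$. We call this *locality*.

## 5. Additivity

**Lemma 5.1.** *Let $x,y\in E$ and $z=tx+(1-t)y$, with $t\in\mathbb C$. If $u\in F$ satisfies $Q(u)(\Delta x-\Delta y)=0$, then $Q(u)(\Delta z-\Delta x)=0$ on $\operatorname{coz}(Q(u)\Delta x)$.*

*Proof.* Suppose not. Proposition 3.5 gives $a,j\in F$ and a region $O'$ such that $a\preceq\Delta x+j$ and $a\preceq\Delta y+j$, while $j=0$ and $Q(a)(\Delta z-\Delta x)\ne0$ on $O'$.

Put $x'=\Delta^{-1}(\Delta x+j)$, $y'=\Delta^{-1}(\Delta y+j)$ and $z'=tx'+(1-t)y'$. The upper bounds of $\Delta^{-1}a$ form a complex affine subspace, so $a\preceq\Delta z'$. Hence $Q(a)(\Delta z'-\Delta x-j)=0$. By locality, $\Delta z'=\Delta z$ on $O'$. This is a contradiction. ∎

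**Lemma 5.2.** *For every $\pi\in\widehat F$ there is a multiplicative function $\sigma_\pi:\mathbb C\to\mathbb C$, fixing $0$ and $1$, such that $\pi\Delta(\lambda x)=\sigma_\pi(\lambda)\,\pi\Delta x$ for all $\lambda$ and $x$.*

*Proof.* Fix $\lambda\ne0,1$ and put $\mu b=\Delta(\lambda\Delta^{-1}b)$. Then $\mu$ is a bijection of $F$ that preserves truncations. By Proposition 4.2, $b=c$ on a region if and only if $\mu b=\mu c$ on that region. Call $b$ *admissible at $\pi$* if $\pi b\ne0$, and $b$ is abelian or $\pi\in\widehat F_c$.

*Step 1. If $b$ is admissible at $\pi$, then $\pi\mu b=\gamma_b(\pi)\pi b$ for a scalar $\gamma_b(\pi)$.*

Otherwise $b$ and $b-\mu b$ are independent near $\pi$. Lemmas 2.4(c) and 3.2(a) give $u$ with $Q(u)(b-\mu b)=0$ and $Q(u)b\neq0$. But $0$ is an affine combination of $\Delta^{-1}b$ and $\lambda\Delta^{-1}b$. This contradicts Lemma 5.1.

*Step 2. If $\dim C_\pi\geq2$, then $\gamma_b(\pi)=\gamma(\pi)$ does not depend on the admissible element $b$.*

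By passing through a third admissible element, it suffices to compare $b,c$ that are independent at $\pi$. Suppose $\gamma_b(\pi)\ne\gamma_c(\pi)$. This says that $(b,c)$ and $(\mu b,\mu c)$ are independent at $\pi$. So there is a neighbourhood $O$ on which $b,c$ are admissible and independent, with $\gamma_b\ne\gamma_c$.

Apply Lemma 3.2(a) with $z=b-c$, and then Proposition 3.5 with $y=b$. We get $a,j$ and a region $O'\subseteq O$ such that $a\preceq b+j$ and $a\preceq c+j$, with $j=0$ and $a$ admissible on $O'$. There is $\rho\in O'$ with $\rho\mu a\ne0$. At this point,
$$\rho a\preceq\rho b,\qquad 0\neq\gamma_a(\rho)\rho a\preceq\gamma_b(\rho)\rho b.$$
Applying $P_2(r(\rho a))$ gives $\gamma_a(\rho)=\gamma_b(\rho)$. In the same way $\gamma_a(\rho)=\gamma_c(\rho)$, a contradiction.

*Step 3. Extension to all elements.*

Let $W$ be the set of $\pi$ with $\dim C_\pi\ge2$ that lie in $\widehat F_c$, or in $\operatorname{coz}u\cap\operatorname{coz}\mu u$ for some abelian $u$. It is open, and it is dense by locality. We claim that
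$$\pi\mu b=\gamma(\pi)\pi b\qquad(\pi\in W,\ \pi b\ne0). \tag{7}$$
Only the case $\pi\in\widehat F_a$ needs proof, and there $\gamma(\pi)\ne0$. If (7) fails, choose a minimal tripotent $e$ that pairs nontrivially with both $\pi b$ and $\pi\mu b-\gamma(\pi)\pi b$. Lemmas 2.4(b) and 3.4(a) give an abelian $a\preceq b+j$, with $j=0$ near $\pi$ and $\pi a=P_2(e)\pi b$. Then $\gamma(\pi)\pi a\preceq\pi\mu b$. Thus $P_2(e)\pi\mu b=\gamma(\pi)P_2(e)\pi b$, contrary to the choice of $e$.

The equality in (7) also holds if $b$ vanishes near $\pi$. So for any $b,c\in F$, the pairs $(b,c)$ and $(\mu b,\mu c)$ are dependent on a dense set. They are then dependent at every point.

For a given $\pi$, fix $b$ with $\pi b\ne0$ and let $c$ vary. This yields one scalar $\sigma_\pi(\lambda)$ with $\pi\mu c=\sigma_\pi(\lambda)\pi c$ for all $c$. Multiplicativity is immediate. ∎

**Proposition 5.3.** *$\Delta$ is additive.*

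*Proof.* The set $\{\pi:\sigma_\pi(2)\ne1\}=\bigcup_x\operatorname{coz}(\Delta(2x)-\Delta x)$ is open. It is dense, because $0\ne\Delta x\in F(O)$ implies $0\neq\Delta(2x)-\Delta x\in F(O)$.

Let $\Omega$ consist of the points $\pi$ of this set such that $\dim C_\pi\geq 2$ and either $C_\pi$ has rank at least two, or all factors near $\pi$ have rank one. Then $\Omega$ is dense. Fix $\pi\in\Omega$, and write $f=\pi\Delta$, $\sigma=\sigma_\pi$ and $C=C_\pi$.

A *test space* $V$ is a space $C_2(v)$ with $v$ of rank two, or $C$ itself if $C$ is a Hilbert space. In the latter case put $z_V=z$. Call an element of $V$ *regular* if its rank equals the rank of $V$.

Let $\lambda\ne0,-1$, let $(f(x)-\sigma(\lambda)f(y))_V$ be regular, and let $m\in V$ have rank one. We claim that
$$\langle f(x),m\rangle=\sigma(\lambda)\langle f(y),m\rangle\ne0\ \Longrightarrow\ \langle f(x+y),m\rangle=\sigma(1+\lambda)\langle f(y),m\rangle. \tag{8}$$
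Indeed, Lemma 3.1 or Lemma 3.2(b) gives $u\in F$ with $Q(u)(\Delta x-\Delta(\lambda y))=0$ and $\pi u-m\perp m$. The element $z=\frac{\lambda}{1+\lambda}(x+y)$ is an affine combination of $x$ and $\lambda y$. By Lemma 5.1 and (4), $\langle f(z),m\rangle=\langle f(x),m\rangle$. Now (8) follows from Lemma 5.2.

*Step 1. $\sigma$ fixes the integers.*

Take a test space $V$. Choose $e_1,e_2\in V$ to be orthogonal minimal tripotents, or orthonormal vectors in the Hilbert case. By Lemma 2.3(a), there are $x,y$ with $f(x)_V=e_2$ and $f(y)_V=e_1$. Let $\bar s^{\,2}=\sigma(\lambda)$.

In the Hilbert case, apply (8) with $m=e_1+s^2e_2$. In the spin case, apply it with $m=e_1\pm sw+s^2e_2$, where $w$ is as in (C2), and average. In both cases,
$$\sigma(1+\lambda)=\alpha\sigma(\lambda)+\beta,\qquad \alpha=\langle f(x+y),e_2\rangle,\quad\beta=\langle f(x+y),e_1\rangle.$$
Thus $\sigma(p+q)=\alpha\sigma(p)+\beta\sigma(q)$ whenever $p,q,p+q\ne0$. Since $\sigma(2)\ne1$, symmetry gives $\alpha=\beta$. Then $\sigma(2)=2\alpha$, so $\alpha\neq0,\frac12$. Computing $\sigma(4)$ in two ways gives
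$$4\alpha^2=\alpha(2\alpha^2+\alpha+1).$$
Hence $\alpha=1$. It follows that $\sigma(n)=n$ for all integers $n$.

*Step 2. Generic additivity.*

Call a pair $(X,Y)$ in $C$ *good* if $X,Y$ are independent and, unless $C$ is a Hilbert space, $Y$ has rank at least two. We claim that $f(x+y)=X+Y$ whenever $(X,Y)=(f(x),f(y))$ is good.

Suppose that $D=f(x+y)-X-Y\ne0$. By Lemma 2.2, there is a test space $V$ such that $X_V,Y_V$ are independent, $Y_V$ is regular and $D_V\ne0$. Then $(X-nY)_V$ is regular for all but finitely many $n$.

Apply Lemma 2.1 in $V$ and join the resulting pair by a curve. This gives a polynomial curve $m(t)$ of elements of rank at most one, along which $\langle m(t),D\rangle\langle m(t),Y\rangle$ is not identically zero and $\langle m(t),X\rangle/\langle m(t),Y\rangle$ is nonconstant. This rational function takes every sufficiently large integer value $n$ at a point where $\langle m(t),D\rangle\langle m(t),Y\rangle\ne0$. At that point, (8) with $\lambda=n$ gives $\langle D,m(t)\rangle=0$, a contradiction.

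*Step 3. Conclusion.*

For $0\ne Z\in\pi(F)$, the set of $Z'\in\pi(F)$ for which $(Z,Z')$ is good is open and dense in $\pi(F)$. Indeed, $\dim\pi(F)\geq2$. If $C$ has rank at least two, then the polynomial equations $\Theta_{Z'}=0$ do not hold on all of $\pi(F)$, by Lemma 2.3(a).

Suppose that $f(x)$, $f(y)$ and $f(x+y)$ are all nonzero. We can then choose $z$ so that
$$(f(y),f(z)),\qquad(f(x+y),f(z)),\qquad(f(x),f(y)+f(z))$$
are all good. Step 2 gives
$$f(x+y)+f(z)=f(x+y+z)=f(x)+f(y)+f(z).$$

Finally, suppose that $\Delta(x+y)\ne\Delta x+\Delta y$ on a region $O$. Shrink $O$ so that each of $\Delta x$, $\Delta y$ and $\Delta(x+y)$ vanishes either everywhere or nowhere on $O$. Since $O$ meets $\Omega$, one of them vanishes on $O$.

If $\Delta x$ or $\Delta y$ vanishes on $O$, locality gives a contradiction at once. If $\Delta(x+y)$ vanishes on $O$, locality gives $\Delta y=\Delta(-x)$ on $O$. This equals $-\Delta x$ on $O\cap\Omega$, again a contradiction. ∎

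Consequently every $\sigma_\pi$ is a field homomorphism, and
$$Q(x)y=0\iff Q(\Delta x)\Delta y=0. \tag{9}$$

## 6. Proof of Theorem A

**Lemma 6.1.** *$\Delta$ is real linear, and each $\sigma_\pi$ is the identity or complex conjugation.*

*Proof.* We first check that $\pi\mapsto\sigma_\pi(\lambda)$ is continuous. Let $\mu$ be as in Lemma 5.2. The function is locally bounded, because $|\sigma_\pi(\lambda)|\,\|\pi b\|\le\|\mu b\|$. For each $\zeta\in\mathbb C$,
$$|\sigma_\pi(\lambda)-\zeta|=\sup_{\|b\|\le1}\|\pi(\mu b-\zeta b)\|$$
is lower semicontinuous in $\pi$. So along a net converging to $\pi$, the only cluster value is $\sigma_\pi(\lambda)$.

Suppose that $\sigma_\pi(\lambda_0)\notin\mathbb R$ for some real $\lambda_0$ and some $\pi$. Then this holds on a region $O$, and $\sigma_\pi(\mathbb R)$ is dense in $\mathbb C$ for each $\pi\in O$. Take $O_1$ from Proposition 4.2.

There are $u\in E$ and $v\in E(O_1)$ with $Q(u)v=0$ and $u\not\perp v$. If some factor in $O_1$ has rank at least two, this follows from Lemma 3.1 with $b=v$, since (5) rules out orthogonality. Otherwise it follows from Lemma 3.2(b).

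The operators $L(v,u)$ and $L(u,v)$ shift the Peirce degree for $r(u)$, so they are nilpotent. For real $\lambda$ we thus have polynomials
$$u(\lambda)=e^{\lambda L(v,u)}u=\sum_i\lambda^iu_i,\qquad v(\lambda)=e^{-\lambda L(u,v)}v=\sum_j\lambda^jv_j .$$
By (1), $Q(u(\lambda))v(\lambda)=0$. By (9), for $\pi\in O$ and $s\in\sigma_\pi(\mathbb R)$,
$$\sum_j\bar s^{\,j}\,Q\Big(\sum_is^i\pi\Delta u_i\Big)\pi\Delta v_j=0 .$$
By density, this polynomial in $s,\bar s$ vanishes identically. Its part with $j=0$ shows that $Q(\Delta u(\lambda))\Delta v=0$ on $O$. Since $\operatorname{coz}\Delta v\subseteq\overline O$, this holds everywhere.

By (9) and (1), $Q(u)e^{\lambda L(u,v)}v=0$ for all real $\lambda$. Put $v'=P_1(r(u))v$. Differentiating at $0$ gives $\{u,v',v'\}=P_2(r(u))\{u,v,v\}=0$. So $v'\perp u$, which forces $v'=0$. Then $v\perp u$, a contradiction.

Hence $\sigma_\pi(\mathbb R)\subseteq\mathbb R$ for every $\pi$. The only field endomorphism of $\mathbb R$ is the identity, and the lemma follows. ∎

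**Lemma 6.2.** *$\Delta$ is bounded.*

*Proof.* We use a gliding hump argument of the kind standard in automatic continuity. By the closed graph theorem, it suffices to rule out a null sequence whose images converge to some $d\neq0$. Suppose that one exists.

For each nonzero positive $a$ in the JB\*-algebra $I(d)$ we have $Q(a)d\ne0$. So $Q(a)\Delta$ is unbounded. By (9) its kernel is closed, so it has infinite rank. Thus $\dim I(a)>1$, and $I(a)$ contains two orthogonal nonzero positive elements. Iterating, we find mutually orthogonal nonzero positive elements $b_n\in I(d)$.

Let $a_n$ be a norm-one positive multiple of $(b_n)_{\varepsilon_n}$, where $0<\varepsilon_n<\|b_n\|$. By (2),
$$F=K(a_n)+\bigcap_{m<n}K(a_m).$$
Put $K_n=K(\Delta^{-1}a_n)$ and $M_n=\bigcap_{m<n}K_m$. These are closed subspaces, and $E=K_n+M_n$ by (9). The map $Q(a_n)\Delta$ is unbounded and vanishes on $K_n$. By the open mapping theorem it is unbounded on $M_n$.

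Choose $x_n\in M_n$ inductively, with $\|x_n\|\le2^{-n}$ and
$$\|Q(a_n)\Delta x_n\|>n+\|Q(a_n)\Delta(x_1+\dots+x_{n-1})\|.$$
Let $x=\sum_n x_n$. Since $\sum_{m>n}x_m\in K_n$, we get $\|\Delta x\|\ge\|Q(a_n)\Delta x\|>n$ for all $n$. This is impossible. ∎

The next lemma is a triple version of excision of pure states [AAP].

**Lemma 6.3.** *Let $e\in E^{**}$ be a minimal tripotent. Every $z\in E$ with $\varphi_e(z)=0$ is a norm limit of elements $z_n\in K(a_n)$, where $a_n\in E$ and $e\in I(a_n)^{**}$.*

*Proof.* Let $e\in C=C_\rho$. By Lemma 2.3(c), there is $x$ with $\rho x\in e+C_0(e)$ such that $d=Q(x)z$ satisfies $\rho d\in C_0(e)$. Put $g_n(t)=t^{1/n}$ and $B_n=B(g_n(d),g_n(d))$. The operators $B_n$ are uniformly bounded, and $B_nd\to0$.

Let $u_n=Q(x)B_nx$. Then $\rho u_n\in e+C_0(e)$, and by (1),
$$Q(u_n)z=Q(x)B_nQ(x)B_nd\to0.$$
Put $g(t)=\min(4t,1/t)$, $a_n=(u_n)_{1/2}$ and $z_n=z-Q(g(u_n))Q(u_n)z$. Then $z_n\to z$ and $e\le r(a_n)$. By (2), $z_n\in K(a_n)$. ∎

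*Proof of Theorem A.* Extend the bounded real-linear bijection $\Delta$ to a weak\*-homeomorphism of the biduals. Let $e\in E^{**}$ be a minimal tripotent.

Suppose that $z\in K(a)$ and $e\in I(a)^{**}$. By (9) and polarization, $\{\Delta y,\Delta z,\Delta y'\}=0$ for all $y,y'\in I(a)$. Separate weak\*-continuity of the triple product gives $Q(\Delta e)\Delta z=0$. By Lemma 6.3, $Q(\Delta e)$ vanishes on $\Delta(E\cap\ker\varphi_e)$, which has real codimension two in $F$. Hence $\dim Q(\Delta e)F^{**}=1$.

Therefore $\Delta e=\kappa_e e'$, where $\kappa_e>0$ and $e'$ is a minimal tripotent in some $C_\pi$. The functional $\varphi_{e'}\circ\Delta$ is $\sigma_\pi$-linear and vanishes on $\ker\varphi_e$. Evaluating at $e$ gives
$$|\varphi_{e'}(\Delta x)|=\kappa_e|\varphi_e(x)|\qquad(x\in E^{**}). \tag{10}$$

Let $e_1,e_2$ be minimal tripotents with $\varphi_{e_1}(e_2)\ne0$. By (10), $e_1'$ and $e_2'$ lie in the same factor, and
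$$\kappa_{e_2}|\langle e_2',e_1'\rangle|=\kappa_{e_1}|\langle e_2,e_1\rangle| .$$
Interchanging the indices shows that $\kappa_{e_1}=\kappa_{e_2}$. By Lemma 2.1, any two minimal tripotents of a factor are linked in this way through a third.

The same reasoning applies to $\Delta^{-1}$. So for each $\pi\in\widehat F$ there is $\rho\in\widehat E$ such that $e\mapsto e'$ maps the minimal tripotents of $C_\rho$ onto those of $C_\pi$, with $\kappa_e=\kappa(\pi)$ constant. The correspondence $\pi\mapsto\rho$ is a bijection. By (10) and (C1),
$$\|\pi\Delta x\|=\kappa(\pi)\|\rho x\|,\qquad \|\Delta^{-1}\|^{-1}\le\kappa(\pi)\le\|\Delta\|.$$

Thus $\rho x\mapsto\kappa(\pi)^{-1}\pi\Delta x$ is a linear or conjugate-linear isometry of the JB\*-triple $\rho(E)$ onto $\pi(F)$. By Kaup's theorem [K, Proposition 5.5], it preserves triple products. In particular,
$$\pi\Delta(x^{[3]})=\kappa(\pi)^{-2}\,\pi(\Delta x)^{[3]} .$$
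Every element of $F$ is a cube, so $\kappa^{-2}$ defines a central multiplier of $F$.

The bounded functions that define central multipliers form a uniformly closed unital algebra. This algebra therefore contains $\kappa$ and $\kappa^{-1}$. Let $M$ be the multiplier defined by $\kappa$. Then $T=M^{-1}\Delta$ is an isometric real-linear triple isomorphism.

By Lemma 5.2, the $\{0,1\}$-valued function $\frac12(1-i\sigma_\pi(i))$ also defines a central multiplier. It splits $T$ into a linear and a conjugate-linear part.

Conversely, real-linear triple isomorphisms preserve truncations. So do positive invertible central multipliers, as one checks at each $\pi$. ∎

## 7. Proofs of Theorems B and C

*Proof of Theorem B.* The implications 3 ⇒ 2 ⇒ 1 are clear. Assume condition 1.

An element is zero exactly when it has only one truncation. So $Q(b)c=0$ if and only if $Q(\Delta b)\Delta c=0$. That is, $\Delta K(b)=K(\Delta b)$.

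Fix $b$, and put $x=b^{[3]}$ and $x'=\Delta^{-1}\big((\Delta b)^{[3]}\big)$. By hypothesis $x'\preceq x$. An element and its cube have the same range tripotent, so
$$K(x')=\Delta^{-1}K(\Delta b)=K(b)=K(x).$$
Hence $x\preceq x'$ as well, and $x=x'$ by antisymmetry.

Thus $\Delta$ preserves cubes. Every element is a cube, so condition 1 with $c=b$ says that $\Delta$ preserves truncations. By Theorem A, $\Delta=MT$. Preservation of cubes gives $\kappa^3=\kappa$, so $M$ is the identity. ∎

*Proof of Theorem C.* We localize the familiar multiplicative maps $z\mapsto z|z|^s$ of $\mathbb C$. Take $u\ne0$ in a commutative closed ideal, and let $X=\operatorname{coz}u$. Then $u$ is abelian, and $C_\pi=\mathbb C\hat u(\pi)$ for $\pi\in X$. By Lemma 2.4(a), each $b\in E$ has the form $\beta_b\hat u$ on $X$, with $\beta_b$ continuous.

For real $g\in C_c(X)$ with $g>-1$, define
$$\Delta_gb=b+\big(\beta_b|\beta_b|^{g}-\beta_b\big)\hat u ,$$
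where $\beta_b|\beta_b|^g$ is taken to be $0$ wherever $\beta_b=0$. The added term lies in $I(u)$. The map $\Delta_g$ has inverse $\Delta_{g'}$, where $(1+g)(1+g')=1$. It preserves $\{b,c,b\}$ at every point of $\widehat E$. If $g\ne0$, then $\Delta_g(2u)\ne2\Delta_gu$. ∎

## References

[AAP] C. A. Akemann, J. Anderson, G. K. Pedersen, Excising states of C\*-algebras, *Canad. J. Math.* 38 (1986).

[AP] C. A. Akemann, G. K. Pedersen, Ideal perturbations of elements in C\*-algebras, *Math. Scand.* 41 (1977).

[BCZ] L. J. Bunce, C.-H. Chu, B. Zalar, Structure spaces and decomposition in JB\*-triples, *Math. Scand.* 86 (2000).

[BFGMP] M. Burgos, F. J. Fernández-Polo, J. J. Garcés, J. Martínez Moreno, A. M. Peralta, Orthogonality preservers in C\*-algebras, JB\*-algebras and JB\*-triples, *J. Math. Anal. Appl.* 348 (2008).

[BFMP] L. J. Bunce, F. J. Fernández-Polo, J. Martínez Moreno, A. M. Peralta, A Saitô–Tomita–Lusin theorem for JB\*-triples and applications, *Q. J. Math.* 57 (2006).

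[DT] S. Dineen, R. M. Timoney, The centroid of a JB\*-triple system, *Math. Scand.* 62 (1988).

[ELLP] G. M. Escolano, L. Li, S. Liu, A. M. Peralta, Automatic additivity of surjective truncation preservers, arXiv:2612.09899.

[FH] Y. Friedman, J. Hakeda, Additivity of quadratic maps, *Publ. Res. Inst. Math. Sci.* 24 (1988).

[FP] F. J. Fernández-Polo, A. M. Peralta, Low rank compact operators and Tingley's problem, *Adv. Math.* 338 (2018).

[FR1] Y. Friedman, B. Russo, Structure of the predual of a JBW\*-triple, *J. Reine Angew. Math.* 356 (1985).

[FR2] Y. Friedman, B. Russo, The Gelfand–Naimark theorem for JB\*-triples, *Duke Math. J.* 53 (1986).

[GLPS] J. J. Garcés, L. Li, A. M. Peralta, S. Su, Maps preserving the truncation of triple products on Cartan factors, arXiv:2405.13489.

[HS] H. Hanche-Olsen, E. Størmer, *Jordan Operator Algebras*, Pitman, 1984.

[K] W. Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, *Math. Z.* 183 (1983).

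[KP] O. F. K. Kalenda, A. M. Peralta, Extension of isometries from the unit sphere of a rank-2 Cartan factor, *Anal. Math. Phys.* 11 (2021).

[L] O. Loos, *Jordan Pairs*, Lecture Notes in Mathematics 460, Springer, 1975.

[LLP] L. Li, S. Liu, A. M. Peralta, Characterization of minimal tripotents via annihilators and its application to the study of additive preservers of truncations. The main result is restated in [ELLP, Theorem 1.1].

[MJ] Y. Mao, G. Ji, Truncations of operators in $B(H)$ and their preservers, *Adv. Oper. Theory* 9 (2024).

[PS] A. L. T. Paterson, A. M. Sinclair, Characterisation of isometries between C\*-algebras, *J. London Math. Soc.* (2) 5 (1972).

[W] J. D. M. Wright, Jordan C\*-algebras, *Michigan Math. J.* 24 (1977).

[YJ] J. Yao, G. Ji, Additive maps preserving the truncation of operators, *J. Math. Res. Appl.* 42 (2022).
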